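# A short proof of the Whitham stability criterion for equations of Whitham type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke, Marangell and Perkins proved that, for periodic travelling waves of $u_t+f(u)_x+K*u_x=0$, weak hyperbolicity of the Whitham modulation system is necessary for spectral stability, and strict hyperbolicity is sufficient for modulational stability. We give a short, self-contained proof. One explicit trial function reproduces the linearized Whitham system, a Schur complement removes all other directions, and Rouché's theorem locates the eigenvalues. No Jordan bases, spectral projections or expansions of eigenvectors are needed. The proof also covers symbols that are merely continuous at the origin, such as that of the Benjamin–Ono equation.

## 1. Previous results and what is new

Whitham's formal theory [W] predicts that a periodic wave is unstable when its modulation equations have a non-real characteristic speed. There are two established ways to prove such statements.

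The first expands an Evans function, as in Serre [S] for viscous conservation laws and Johnson and Zumbrun [JZ] for generalized KdV equations. It requires the eigenvalue problem to be an ODE.

The second applies spectral perturbation theory to the Bloch operators [JZB, JNRZ]. Benzoni-Gavage, Noble and Rodrigues [BNR] used it for a general class of local Hamiltonian systems. Bronski and Hur [BH] obtained an instability criterion allowing nonlocal dispersion.

We consider the generalized Whitham equation
$$u_t+f(u)_x+K*u_x=0. \tag{1}$$
Its modulation system was derived by Binswanger, Hoefer, Ilan and Sprenger [BHIS]. The link with the spectrum is the main theorem of Clarke, Marangell and Perkins [CMP, Theorem 3.1]. Their proof, adapted from [BNR], is the simplest one we know of, and the same method is used in later work on other equations [JO, JOP]. It has five stages:

1. Determine the Jordan structure at zero, and construct dual bases of the generalized kernels of the linearized operator and its adjoint.
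2. Continue both bases in the Floquet exponent by Kato's perturbation theory.
3. Identify the derivative of one basis vector, and renormalize both bases.
4. Expand the reduced matrix to second order, eliminating the unknown derivatives of the bases.
5. Rescale that matrix by a singular similarity, and compare it entry by entry with Whitham's matrix.

**What is new** is a proof in which stage 1 becomes a dimension count and stages 2–4 disappear. We make the singular rescaling at the start, on the unknown function. Whitham's matrix is then read off from one exact identity, (10) below. The correction to the trial function is never computed, because a crude bound shows that it does not contribute.

The proof also needs less of the kernel. Two moments of $K$ suffice in place of three, and $\widehat K$ need not be differentiable at $0$.

The ingredients are classical. The trial function is the linearization of Whitham's modulated wave, and the identity (9) is also used in [BNR, CMP]. For Lyapunov–Schmidt reduction in side-band problems see Mielke [M], and for Schur complements in general see [SZ]. The final symmetry argument follows [JZ, CMP]. We use no result from these papers.

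## 2. Setting and statement

Let $L^2$ and $H^s$ denote spaces of $2\pi$-periodic functions of $\theta$. Put
$$\langle u,v\rangle=\int_0^{2\pi}\bar u v\,d\theta,\qquad D=-i\partial_\theta,\qquad m=\widehat K,\qquad \Omega(q)=q\,m(q).$$

**(H1)** The function $f$ is real and smooth. The symbol $m$ is real, even, continuous, and $C^2$ away from $0$. For some $s\ge1$,
$$|\Omega(q)|+|\Omega'(q)|+|\Omega''(q)|=O(|q|^s)\qquad\text{as }|q|\to\infty.$$
Note that $\Omega'(0)$ exists and equals $m(0)$.

**(H2)** For $p=(k,M,P)$ near a point $p_0$ with $k_0>0$, there are travelling waves $\phi(k(x-ct);p)$ of speed $c=c(p)$. Their profiles are real, even and $2\pi$-periodic, and satisfy
$$kD\big(c\phi-f(\phi)\big)=\Omega(kD)\phi,\qquad \int_0^{2\pi}\phi=M,\qquad \frac12\int_0^{2\pi}\phi^2=P. \tag{2}$$
At $p_0$, the map $p\mapsto(c,\phi)\in\mathbb R\times H^s$ is differentiable and $\phi'\in H^s$.

**(H3)** At $p_0$, the function $\phi'$ is nonzero and spans the kernel of $L=c-f'(\phi)-m(kD)$.

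### The Whitham system

The modulation equations are
$$k_T+(kc)_X=0,\qquad M_T+F_X=0,\qquad P_T+G_X=0, \tag{3}$$
where, with $g'(u)=uf'(u)$,
$$F=\int_0^{2\pi}f(\phi)+m(0)M,\qquad G=\int_0^{2\pi}g(\phi)+\frac12\langle\phi,\Omega'(kD)\phi\rangle .$$
Carrying out the $X$-derivatives and using the symmetry of $\Omega'(kD)$ gives exactly system (3.1) of [CMP]. The characteristic speeds $\mu_1,\mu_2,\mu_3$ are the eigenvalues of
$$W=\frac{\partial(kc,F,G)}{\partial(k,M,P)}(p_0).$$
The system is *weakly hyperbolic* if they are real, and *strictly hyperbolic* if they are real and distinct.

### The spectral problem

The linearization of (1) about the wave at $p_0$, in its moving frame, is $v_t=Av$. Here $A=k\partial_\theta L$ acts on $L^2(\mathbb R)$ with domain $H^s(\mathbb R)$. The Bloch operators are
$$A_\xi=e^{-i\xi\theta}Ae^{i\xi\theta}:H^s\to L^2,\qquad |\xi|\le\tfrac12 .$$
The Bloch transform turns $A$ into multiplication by the family $A_\xi$, which is norm-continuous by (H1). Multiplication by a norm-continuous family on a compact interval is invertible exactly when every member is. This gives the standard formula
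$$\operatorname{spec}A=\bigcup_{|\xi|\le1/2}\operatorname{spec}A_\xi . \tag{4}$$

The wave is *spectrally stable* if $\operatorname{spec}A$ does not meet $\{\operatorname{Re}\lambda>0\}$. It is *modulationally stable* if $\lambda\in\operatorname{spec}A_\xi$ implies $\operatorname{Re}\lambda=0$ for all $(\lambda,\xi)$ near $(0,0)$. This is the stability "in a neighborhood of the origin" of [CMP]; see §4.2 and the end of §4.4 there.

Although it is not among their numbered assumptions, [CMP] take the Bloch spectra to be discrete (§4.1) and use the Fredholm alternative for $A_0$ (Proposition 4.1). We keep only the following part of that setting.

**(F)** The operator $A_0:H^s\to L^2$ is Fredholm of index zero.

**Theorem.** *Assume (H1)–(H3) and (F). There are $\delta,\xi_0>0$ such that, for $|\xi|<\xi_0$,*
$$\operatorname{spec}A_\xi\cap\{|\lambda|<\delta\}=\big\{ik\xi\,(c-\mu_j(\xi)) : j=1,2,3\big\}, \tag{5}$$
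*where $\mu_j(\xi)\to\mu_j$ as $\xi\to0$. Moreover:*

*(a) If the wave is spectrally stable, or modulationally stable, then (3) is weakly hyperbolic at $p_0$.*

*(b) If (3) is strictly hyperbolic at $p_0$, then the wave is modulationally stable.*

### Why this contains the theorem of [CMP]

Their Assumption 1.1 asks that $K$ be real and even with $(1+|x|^3)K\in L^1$, and Assumption 1.2 asks that $f$ be smooth. Two moments already make $m,m',m''$ bounded and continuous, so (H1) holds with $s=1$. They also admit distributional kernels. Those of the intermediate long wave, KdV and Kawahara equations satisfy (H1) with $s=2,3,5$. So does $m=|q|^\alpha$ for any $\alpha>0$, with $s=1+\alpha$.

Hypotheses (H2) and (H3) are their Assumptions 1.3 and 1.4. The regularity in (H2) makes explicit that $\phi',\phi_k,\phi_M,\phi_P$ exist in the domain of $A_0$. In [CMP], $A_0$ is applied to all four.

Since $H^s\hookrightarrow L^2$ is compact, (F) holds as soon as $A_0$ has one resolvent point. In particular, it follows from discreteness of the spectrum, and also from either kind of stability. So (a) is true without assuming (F), and (F) is necessary for the conclusion of (b).

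Condition (F) is also easy to check:

- If $s>1$ and $|\Omega(q)|\asymp|q|^s$ at infinity, it is automatic, because $A_0$ is a compact perturbation of $-i\Omega(kD)$.
- If $K\in L^1$ and $s=1$, it holds whenever $c-f'(\phi)$ has no zero, because $\Omega(kD):H^1\to L^2$ is compact by the Riemann–Lebesgue lemma.

## 3. Proof

Rescaling $x$ and $t$ by the same factor, we may assume $k_0=1$. This does not change the characteristic speeds. From now on all quantities are evaluated at $p_0$.

Put $a=c-f'(\phi)$ and $B=DL$. Then $A_\xi=iB_\xi$, where
$$B_\xi=(D+\xi)a-\Omega(D+\xi)=B+\xi C_\xi,\qquad C_\xi=a-\frac{\Omega(D+\xi)-\Omega(D)}{\xi}. \tag{6}$$
Set $C_0=a-\Omega'(D)$. As $\xi\to0$,
$$\|C_\xi-C_0\|_{H^s\to L^2}\to0,\qquad \frac{C_\xi-C_0}{\xi}\,D\phi\to-\frac12\Omega''(D)D\phi\quad\text{in }L^2. \tag{7}$$
On the Fourier modes $n\neq0$, this follows from Taylor's formula and dominated convergence, since $\Omega''=O(|n|^s)$ on $[n-\frac12,n+\frac12]$. On the mode $n=0$, which is absent from $D\phi$, the quotient in (6) equals $m(\xi)$ and tends to $\Omega'(0)$.

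Since $LD\phi=0$ and both $D$ and $L$ are symmetric,
$$BD\phi=0,\qquad \langle1,Bv\rangle=\langle\phi,Bv\rangle=0\quad\text{for all }v\in H^s. \tag{8}$$

### Step 1. A trial function produces Whitham's matrix

Let a dot denote the derivative at $p_0$ in the direction $\dot p=(\dot k,\dot M,\dot P)$, extended linearly to $\dot p\in\mathbb C^3$. By (H1) and dominated convergence, $\Omega(kD)v$ and $\Omega'(kD)v$ are continuous in $k$ for $v\in H^s$, and differentiable in $k$ for $v\in H^{s+1}$. So we may differentiate $F$, $G$ and (2). From (2) we get
$$B\dot\phi+\dot k\,C_0D\phi=-\dot c\,D\phi,\qquad \langle1,\dot\phi\rangle=\dot M,\qquad\langle\phi,\dot\phi\rangle=\dot P. \tag{9}$$

For $\xi\ne0$, define $S_\xi:\mathbb C^3\to H^s$ and $\ell_\xi:L^2\to\mathbb C^3$ by
$$S_\xi\dot p=\dot\phi+\frac{\dot k}{\xi}D\phi,\qquad \ell_\xi v=\big(\xi\langle e,v\rangle,\ \langle1,v\rangle,\ \langle\phi,v\rangle\big),\qquad e=\frac{D\phi}{\|D\phi\|^2}.$$
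The singular term has a simple meaning: changing the wavenumber by $\dot k\exp(i\xi\theta)$ changes the phase by $\dot k\exp(i\xi\theta)/(i\xi)$.

The odd function $D\phi$ is orthogonal to the even functions $1,\phi,\dot\phi$. Hence $\ell_\xi S_\xi=I$ by (9).

Equations (6), (8) and (9) give the exact identity
$$\boxed{\,B_\xi S_\xi\dot p=-\dot c\,D\phi+\xi r_\xi\,},\qquad r_\xi=C_\xi\dot\phi+\dot k\,\frac{C_\xi-C_0}{\xi}D\phi . \tag{10}$$
By (7), $r_\xi$ converges in $L^2$ to
$$r_0=c\dot\phi-\Big[f'(\phi)\dot\phi+\Omega'(D)\dot\phi+\tfrac12\dot k\,\Omega''(D)D\phi\Big].$$
By the definitions of the fluxes, the bracket paired with $1$ is $\dot F$, and paired with $\phi$ it is $\dot G$. The derivative of $kc$ is $c\dot k+\dot c$. So the $3\times3$ matrix $T_\xi=\xi^{-1}\ell_\xi B_\xi S_\xi$ satisfies
$$T_\xi\dot p=(-\dot c,0,0)+\ell_\xi r_\xi\ \longrightarrow\ \big(-\dot c,\ c\dot M-\dot F,\ c\dot P-\dot G\big)=(c-W)\dot p . \tag{11}$$

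### Step 2. The complementary block is invertible

Let
$$Z=\{1,\phi,D\phi\}^\perp=\ker\ell_\xi,\qquad Z^s=Z\cap H^s,$$
and let $Q$ be the orthogonal projection of $L^2$ onto $Z$. We claim that $QB:Z^s\to Z$ is invertible.

The inclusion $Z^s\to H^s$, the operator $B$ and the projection $Q$ have indices $-3$, $0$ and $3$. Their composition has index zero, so it suffices to prove injectivity.

The kernels of $D$ and $L$ are one-dimensional, so the space
$$N=\{v\in H^s: DLv\in\mathbb C\,D\phi\}$$
has dimension at most three. By (8) and (9) it contains $D\phi,\phi_M,\phi_P$, which $\ell_1$ maps to the standard basis of $\mathbb C^3$. Hence $N\cap Z=\{0\}$.

Now suppose that $w\in Z^s$ and $QBw=0$. Then $Bw\in\operatorname{span}\{1,\phi,D\phi\}$. Both $Bw$ and $D\phi$ are orthogonal to $1$ and $\phi$, so $Bw$ is a multiple of $D\phi$. Thus $w\in N\cap Z$, and $w=0$.

### Step 3. Reduction to a determinant

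Let $\xi\neq0$. Since $\ell_\xi S_\xi=I$, each $v\in H^s$ is uniquely of the form $S_\xi\dot p+w$ with $\dot p\in\mathbb C^3$ and $w\in Z^s$. On the target space, use the isomorphism $(\xi^{-1}\ell_\xi,Q):L^2\to\mathbb C^3\times Z$. In these coordinates $B_\xi-\sigma$ is the block operator
$$\begin{pmatrix}T_\xi-\sigma/\xi&U\\ V&E\end{pmatrix}:\ \mathbb C^3\times Z^s\to\mathbb C^3\times Z. \tag{12}$$
By (6), (8) and (10), the other three blocks are
$$\begin{aligned}
Uw&=(\langle e,Bw\rangle,0,0)+\ell_\xi C_\xi w,\\
V\dot p&=\xi\,Qr_\xi-\sigma\,Q\dot\phi,\\
Ew&=QBw+\xi\,QC_\xi w-\sigma w.
\end{aligned}$$

As $(\xi,\sigma)\to(0,0)$, the block $U$ stays bounded, $V\to0$, and $E\to QB$ in norm. By Step 2 and the Neumann series, $E^{-1}$ exists for small $(\xi,\sigma)$, is uniformly bounded, and is holomorphic in $\sigma$. Together with (11), this shows that the matrix
$$R(\xi,\sigma)=T_\xi-(c-W)-UE^{-1}V$$
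is holomorphic in $\sigma$ and tends to $0$ as $(\xi,\sigma)\to(0,0)$.

Fix $\delta\in(0,\frac12)$ so that, for $|\xi|,|\sigma|<\delta$, the operator $E$ is invertible and, when $\xi\ne0$, $\|R\|\le1$. Eliminating $w$ from (12), we find for $0<|\xi|<\delta$ and $|\sigma|<\delta$ that
$$\sigma\in\operatorname{spec}B_\xi\iff\det\big(c-W-\sigma/\xi+R(\xi,\sigma)\big)=0. \tag{13}$$

### Step 4. Locating the roots

Substitute $\sigma=\xi(c-\mu)$. The determinant becomes the holomorphic function
$$d_\xi(\mu)=\det\big(\mu-W+R(\xi,\xi(c-\mu))\big),\qquad |\xi(c-\mu)|<\delta .$$
Every zero $\mu$ is an eigenvalue of the corresponding matrix $W-R$, so $|\mu|\le\|W\|+1$.

On the disc $|\mu|\le\|W\|+2$, the function $d_\xi$ is defined for small $\xi$ and converges uniformly to $\det(\mu-W)$. Apply Rouché's theorem on this disc and on small discs around the $\mu_j$. For small $\xi\neq0$, it shows that $d_\xi$ has exactly three zeros, counted with multiplicity, and that they can be labelled so that $\mu_j(\xi)\to\mu_j$. This proves (5) for $\xi\ne0$.

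For $\xi=0$, we have $0\in\operatorname{spec}B$ by (8). Suppose that $Bv=\sigma v$ with $0<|\sigma|<\delta$. By (8), $v$ is orthogonal to $1$ and $\phi$, so $v=\alpha D\phi+w$ with $w\in Z^s$. Applying $Q$ to the equation gives $Ew=0$, so $w=0$. Then $\sigma v=Bv=0$, so $v=0$. Thus $B-\sigma$ is injective. It has index zero, being a compact perturbation of $B$, so it is invertible. This completes the proof of (5).

### Step 5. The stability statements

**(a)** Suppose that $\operatorname{Im}\mu_j\neq0$. The spectral value $i\xi(c-\mu_j(\xi))$ of $A_\xi$ tends to $0$ with $\xi$. Its real part is $\xi\operatorname{Im}\mu_j(\xi)$, which is positive for all small $\xi$ of the appropriate sign. So the wave is not modulationally stable, and by (4) it is not spectrally stable.

**(b)** The antilinear involution $v(\theta)\mapsto\overline{v(-\theta)}$ conjugates Fourier coefficients. It commutes with real Fourier multipliers and with multiplication by the real even function $a$, hence with $B_\xi$. So $\operatorname{spec}B_\xi$ is invariant under complex conjugation. By (5), the same holds for $\{\mu_1(\xi),\mu_2(\xi),\mu_3(\xi)\}$ when $\xi\ne0$.

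Suppose that the $\mu_j$ are real and distinct, and choose disjoint discs centred at them. For small $\xi\neq0$, the $j$-th disc contains exactly one of the three numbers, namely $\mu_j(\xi)$. It also contains $\overline{\mu_j(\xi)}$, so $\mu_j(\xi)$ is real. By (5), the spectrum of $A_\xi$ in $|\lambda|<\delta$ is purely imaginary for all small $\xi$. $\qquad\blacksquare$
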